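\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\e}{\mathrm{e}}
\newcommand{\DE}{\mathrm{DE}}
\allowdisplaybreaks[4]

\begin{document}

\title{Ghost-free $F(R)$ Gravity with an Axion-like Particle: An Exact
Reconstruction Criterion and Sharp Limits on Gravity Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalar-$F(R)$ gravity with a non-minimally coupled axion-like field can
formally reproduce any expansion history, but the reconstructed scalar may be
a ghost. We determine exactly which histories have a ghost-free realization.
A linear equation fixed by the Hubble rate must be non-oscillatory, and the
present running of the Planck mass must lie below a critical value. Up to an
explicit boundary term, this value is the excess of a past average of the dark
energy density over its present value. The proof gives a sum rule for the
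kinetic energy of the axion, which parametrizes all the realizations. From it
we obtain the optimal upper and lower limits on the gravitational wave
luminosity distance at each redshift. We also bound the correction to
geometric optics uniformly, however rapidly the axion oscillates. For an exact
$\Lambda$CDM history up to recombination, the gravitational wave distance can
exceed the electromagnetic one by at most $0.6\%$ at $z\leq 2$. If that
history extends to the initial singularity and the Planck mass is stationary
today, the Planck mass must be constant at all times. Finally, we extend this
rigidity to all ghost-free conformally coupled scalar-tensor theories, and we
derive an optimal bound on the present braiding in luminal Horndeski gravity.
\end{abstract}

\maketitle

\section{Introduction}

The nature of the dark sector remains unknown, and two kinds of observation
now test whether gravity itself is involved. Distance measurements favor a
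dark energy density that evolves and may have crossed the phantom divide
\cite{DESI}, which has renewed the interest in modified gravity
\cite{NOOT,Ye}. Standard sirens probe the evolution of the Planck mass through
the amplitude of gravitational waves \cite{Belgacem,LagosWolf}. The theories
under test contain free functions, so it is important to know which
combinations of expansion and wave propagation they can produce at all.

Nojiri, Odintsov and Oikonomou \cite{NOO} studied this question for $F(R)$
gravity coupled to an axion-like scalar, extending the model of
Ref.~\cite{OO}. They showed that every expansion history solves the field
equations for a suitable kinetic function and potential, and that
gravitational waves may be either enhanced or dissipated. They also gave the
no-ghost conditions. Their reconstruction does not enforce these conditions,
however, and it leaves the size of the effect on the waves undetermined.

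Ghosts have long been known to restrict reconstruction in scalar-tensor
gravity \cite{Boisseau}. Esposito-Far\`ese and Polarski \cite{EFP} and
Gannouji et al.\ \cite{Gannouji} found that, for particular potentials, the
reconstructed theory breaks down at a finite redshift. Potential-independent
conditions on the Taylor coefficients at $z=0$ were derived in
Refs.~\cite{Gannouji,NP}, and recently in Ref.~\cite{AP}. The closest global
result is that of Nesseris, Pantazis and Perivolaropoulos \cite{NPP}. They
used the Chaplygin comparison theorem to exclude, on a $\Lambda$CDM
background, a gravitational coupling that is stationary today and decreases
with redshift. The $\Lambda$CDM history in pure $F(R)$ gravity was examined in
Refs.~\cite{SHS,Dunsby}, and positivity of the kinetic energy has recently
been used to bound a coupling to dark matter \cite{Sapone}. On the side of the
waves, Cai et al.\ \cite{Cai} showed that parametric resonance is suppressed,
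for small field amplitudes, in theories with an Einstein frame. To our
knowledge, neither a necessary and sufficient condition on the history alone
nor the full range of possible siren distances has been obtained.

In this work we shall obtain both. Let $\alpha_0$ be the present logarithmic
running of the squared Planck mass, and let $\rho_c$ be the critical density.
For a history with $\dot H\leq0$, a ghost-free realization exists if and only
if
\begin{equation}
\label{intro}
\alpha_0<\frac{\langle\rho_\DE\rangle-\rho_{\DE}(t_0)}{\rho_c}+\frac{1}{v_*}\, .
\end{equation}
Both the average over the past and the number $v_*$ are fixed by $H(t)$, and
$1/v_*$ is small when the history reaches back to early times. The mechanism
is the following. Positive kinetic energy drives the Planck mass towards zero
in the past, so a Universe with a long history can contain only a limited
weighted amount of it. The mathematical tools, Sturm comparison and Green's
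formula, are classical \cite{Hartman}. The new results are the sum rule that
fixes this amount, its converse, and the bounds that follow.

The plan of the paper is the following. Section II fixes the model and the
problem. In section III we derive the sum rule and construct the ghost-free
realizations, and in section IV we treat the gravitational waves. Section V
contains explicit limits for $\Lambda$CDM and phantom histories. In section VI
we consider wider classes of theories, and the conclusions follow in section
VII.

\section{Overview of the Model and of the No-ghost Conditions}

We consider the action of Ref.~\cite{NOO},
\begin{equation}
\label{action}
S=\int d^4x\sqrt{-g}\left[\frac{f(R,\phi)}{2\kappa^2}
-\frac12\omega(\phi)\partial_\mu\phi\partial^\mu\phi-V(\phi)
+\mathcal{L}_\mathrm{matter}\right],\qquad f=F(R)+h(\phi)G(R)\, ,
\end{equation}
with minimally coupled matter. The subscripts $R$ and $\phi$ will denote
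derivatives. The squared effective Planck mass is $B/\kappa^2$, where
\begin{equation}
B=f_R=F_R+hG_R\, .
\end{equation}
In the Einstein frame, $\tilde g_{\mu\nu}=Bg_{\mu\nu}$, the scalar kinetic
terms are
$-\frac{3}{4\kappa^2}(\partial\ln B)^2-\frac{\omega}{2B}(\partial\phi)^2$.
The no-ghost conditions are therefore \cite{NOO}
\begin{equation}
\label{noghost}
B>0\, ,\qquad \omega>0\, .
\end{equation}
If $f_{RR}\equiv0$, the two scalars are not independent and a weaker condition
suffices. We shall cover that possibility in section VI.

In a spatially flat FRW Universe, the gravitational equations are
\begin{align}
\label{friedmann}
&3BH^2+3H\dot B-\frac12\left(RB-f\right)
=\kappa^2\left(\rho+\frac12\omega\dot\phi^2+V\right),\\
\label{master}
&LB=-\mu-K\, ,\qquad L\equiv\frac{d^2}{dt^2}-H\frac{d}{dt}+2\dot H\, ,
\end{align}
where $R=6\dot H+12H^2$ and
\begin{equation}
\mu=\kappa^2(\rho+p)\, ,\qquad K=\kappa^2\omega\dot\phi^2\, .
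\end{equation}
By differentiating Eq.~(\ref{friedmann}) and using $\dot\rho=-3H(\rho+p)$, we
find
\begin{equation}
\label{bianchi}
3H\left(LB+\mu+K\right)=\kappa^2\dot\phi\left[\omega(\ddot\phi+3H\dot\phi)
+\frac12\omega_\phi\dot\phi^2+V_\phi-\frac{h_\phi G}{2\kappa^2}\right].
\end{equation}
The vanishing of the square bracket is the scalar field equation. It thus
follows from Eqs.~(\ref{friedmann}) and (\ref{master}) when $\dot\phi\neq0$.

By a \emph{history} we mean smooth functions $a(t)$, $\kappa^2\rho(t)$ and
$\kappa^2p(t)$ on an interval $[t_*,t_0]$, with $a>0$, $H>0$, conserved matter
and $\mu\geq0$. The subscripts $*$ and $0$ refer to the two endpoints, and
nothing is assumed about times before $t_*$. We normalize $a_0=B_0=1$, so that
$\kappa^{-1}$ is the present Planck mass, and we define
\begin{equation}
\alpha_0=\frac{\dot B_0}{H_0}\, ,\qquad
\rho_c=\frac{3H_0^2}{\kappa^2}\, ,\qquad
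\rho_\DE=\frac{3H^2}{\kappa^2}-\rho\, .
\end{equation}
This is the usual effective dark energy density \cite{Gannouji}, and it obeys
\begin{equation}
\label{D}
-\frac{\kappa^2\dot\rho_\DE}{3H}=-2\dot H-\mu\equiv D\, .
\end{equation}
A \emph{ghost-free realization} is a theory (\ref{action}) together with a
smooth solution that has the given history and satisfies
Eq.~(\ref{noghost}) on $[t_*,t_0]$.

\section{Ghost-free Reconstruction in the Jordan Frame: A Sum Rule and its
Converse}

For any two functions $X$ and $Y$, the operator $L$ satisfies
\begin{equation}
\label{lagrange}
\frac{d}{dt}\,\frac{X\dot Y-Y\dot X}{a}=\frac{X\,LY-Y\,LX}{a}\, .
\end{equation}
Let $U$ be the solution of $LU=0$ with $U_*=0$ and $\dot U_*=1$. Suppose that
a ghost-free realization exists and that $U$ has a first zero
$t_1\in(t_*,t_0]$. Integrating Eq.~(\ref{lagrange}) with $X=U$ and $Y=B$ gives
\begin{equation}
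\frac{B_*}{a_*}-\frac{B(t_1)\dot U(t_1)}{a(t_1)}
=-\int_{t_*}^{t_1}\frac{U(\mu+K)}{a}\,dt\, .
\end{equation}
The left hand side is positive, because $\dot U(t_1)<0$, while the right hand
side is not. Hence a first necessary condition is
\begin{equation}
\label{A}
U(t)>0\qquad\mbox{for}\quad t_*<t\leq t_0\, .
\end{equation}
Since $L1=2\dot H$, the same argument with $Y=1$ shows that Eq.~(\ref{A})
holds automatically if $\dot H\leq0$.

We now assume Eq.~(\ref{A}) and introduce two solutions of the homogeneous
equation. The first is $u=U/U_0$, and the second is the solution $v$ with
$v_0=0$ and $\dot v_0=-H_0$. Eq.~(\ref{lagrange}) gives
\begin{equation}
\label{wronskian}
v\dot u-u\dot v=aH_0\, .
\end{equation}
Thus $v/u$ is strictly decreasing, $v>0$ on $(t_*,t_0)$, and
$v_*=a_*H_0/\dot u_*>0$. The Green function
\begin{equation}
\mathcal{G}(t,s)=\frac{1}{H_0}\,u(\min\{t,s\})\,v(\max\{t,s\})
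\end{equation}
therefore satisfies
\begin{equation}
\label{Gbound}
0\leq\mathcal{G}(t,s)\leq\frac{v(t)u(s)}{H_0}\, ,
\end{equation}
with equality on the right for $s\leq t$. For every smooth $Y$ we have
\begin{align}
\label{green}
Y(t)&=Y_0\,u(t)+Y_*\frac{v(t)}{v_*}
-\int_{t_*}^{t_0}\mathcal{G}(t,s)\,\frac{LY(s)}{a(s)}\,ds\, ,\\
\label{slope}
\dot Y_0&=Y_0\,\dot u_0-\frac{H_0Y_*}{v_*}+\int_{t_*}^{t_0}\frac{u\,LY}{a}\,dt\, .
\end{align}
Indeed, by Eq.~(\ref{wronskian}) the two sides of Eq.~(\ref{green}) have the
same image under $L$. They also have the same boundary values, so they agree
by Eq.~(\ref{A}). Eq.~(\ref{slope}) is the integral of Eq.~(\ref{lagrange})
with $X=u$.

Let us apply Eq.~(\ref{slope}) to $Y=B-1$, for which $Y_0=0$ and $LY=D-K$. We
obtain
\begin{equation}
\label{sumrule}
\frac{\kappa^2}{H_0}\int_{t_*}^{t_0}\frac{u}{a}\,\omega\dot\phi^2\,dt
+\frac{B_*}{v_*}=\alpha_c-\alpha_0\, ,\qquad
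\alpha_c\equiv\frac{1}{H_0}\int_{t_*}^{t_0}\frac{uD}{a}\,dt+\frac{1}{v_*}\, .
\end{equation}
This is the sum rule. The critical value $\alpha_c$ depends on the history
only. By using Eq.~(\ref{D}) and integrating by parts, it becomes
\begin{equation}
\label{alphac}
\alpha_c=\frac{\langle\rho_\DE\rangle-\rho_\DE(t_0)}{\rho_c}+\frac{1}{v_*}\, ,
\qquad
\langle\rho_\DE\rangle\equiv\int_{t_*}^{t_0}\rho_\DE\,\dot W\,dt\, ,\qquad
W\equiv\frac{H_0u}{aH}\, .
\end{equation}
Here $W_*=0$ and $W_0=1$. If $\dot H\leq0$, then
$d(\dot u-Hu)/dt=-3\dot Hu\geq0$, so $u/a$ and $W$ are increasing. In that
case $\langle\rho_\DE\rangle$ is an average with a positive weight.

The left hand side of the sum rule is positive in every ghost-free
realization, so a second necessary condition is $\alpha_0<\alpha_c$. We now
show that the two conditions are sufficient. Let
$\Delta=\alpha_c-\alpha_0>0$. We choose any number $B_*\in(0,\Delta\,v_*)$ and
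any smooth function $K(t)>0$ such that
\begin{equation}
\label{budget}
\frac{1}{H_0}\int_{t_*}^{t_0}\frac{uK}{a}\,dt+\frac{B_*}{v_*}=\Delta\, ,
\end{equation}
and we define
\begin{equation}
\label{B}
B(t)=b(t)+B_*\frac{v(t)}{v_*}
+\int_{t_*}^{t_0}\mathcal{G}(t,s)\frac{K(s)}{a(s)}\,ds\, ,\qquad
b(t)\equiv u(t)+\int_{t_*}^{t_0}\mathcal{G}(t,s)\frac{\mu(s)}{a(s)}\,ds\, .
\end{equation}
This function is positive on $[t_*,t_0]$, it solves Eq.~(\ref{master}), and
$B_0=1$. Eqs.~(\ref{slope}) and (\ref{budget}) give $\dot B_0=\alpha_0H_0$.
Let $F$ and $G$ be any smooth functions with $G_R\neq0$ on the range of
$R(t)$. We put
\begin{align}
\label{construct}
&\omega=1\, ,\qquad \phi(t)=\frac1\kappa\int_{t_*}^t\sqrt{K(s)}\,ds\, ,\qquad
h(\phi(t))=\frac{B-F_R}{G_R}\, ,\nonumber\\
&\kappa^2V(\phi(t))=3BH^2+3H\dot B-\frac12\left(RB-F-hG\right)
-\kappa^2\rho-\frac K2\, .
\end{align}
Since $\dot\phi>0$, these formulas define smooth functions $h$ and $V$ on the
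range of $\phi$, which may be extended smoothly outside it.
Eqs.~(\ref{friedmann}) and (\ref{master}) hold by construction, and the scalar
equation follows from Eq.~(\ref{bianchi}). We have arrived at our main result.

\emph{A history has a ghost-free realization with present running $\alpha_0$
if and only if Eq.~(\ref{A}) holds and $\alpha_0<\alpha_c$. Every realization
obeys Eqs.~(\ref{budget}) and (\ref{B}) with $B_*>0$ and $K\geq0$. Conversely,
every pair $B_*>0$, $K>0$ obeying Eq.~(\ref{budget}) is realized by a
canonical scalar, for any prescribed $F$ and $G$ with $G_R\neq0$.}

In particular, we may take $F=R+f_0R^2$ with $f_0>0$, and $G=R$. Then the
Dolgov-Kawasaki condition $f_{RR}>0$ \cite{DK} holds as well, so imposing it
does not change the criterion.

As an example, we consider an era with constant $\epsilon=-\dot H/H^2$. In
terms of $N=\ln a$ we have, for any history,
\begin{equation}
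\label{LN}
L=H^2\left[\frac{d^2}{dN^2}-(1+\epsilon)\frac{d}{dN}-2\epsilon\right].
\end{equation}
For $-5-2\sqrt6<\epsilon<-5+2\sqrt6$ the characteristic exponents are complex,
as is familiar from pure $F(R)$ gravity \cite{NO08}. Then
$U\propto\e^{(1+\epsilon)N/2}\sin[\nu(N-N_*)]$, with
$4\nu^2=-(\epsilon^2+10\epsilon+1)$, and Eq.~(\ref{A}) requires the era to
last less than $\pi/\nu$ e-foldings. For a total equation of state
$w_\mathrm{eff}=-4/3$, this limit is $4\pi/\sqrt{15}\simeq3.24$. A longer era
of this kind requires a violation of Eq.~(\ref{noghost}), whatever the
functions in the action are.

\section{Gravitational Waves: Sharp Limits on Enhancement and Dissipation}

Let us first find the possible values of the Planck mass at a time
$t\in(t_*,t_0)$. By inserting Eqs.~(\ref{Gbound}) and (\ref{budget}) in
Eq.~(\ref{B}), we get
\begin{equation}
\label{band}
b(t)<B(t)\leq b(t)+(\alpha_c-\alpha_0)\,v(t)\, .
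\end{equation}
The upper limit solves Eq.~(\ref{master}) with $K=0$ and the given present
data, and it is a comparison bound of the kind used in Ref.~\cite{NPP}. The
lower limit comes from the positivity of $B$ at times \emph{earlier} than $t$,
and it does not depend on $\alpha_0$.

Neither limit can be improved. The upper one is approached as
$B_*\to\Delta\,v_*$. The lower one is approached by letting $B_*\to0$ and
concentrating $K$ near $t_0$, where $\mathcal{G}(t,s)/u(s)\to0$. The
admissible pairs $(B_*,K)$ form a convex set on which $B(t)$ is an affine
function, so all intermediate values occur. If $B_*$ is prescribed, for
example by nucleosynthesis, the optimal lower limit is raised to
$b+B_*v/v_*$. The upper limit is then unchanged, as one sees by concentrating
$K$ before $t$.

We now turn to the waves. Let a prime denote the derivative with respect to
the conformal time $\eta$. In the absence of anisotropic stress, a tensor mode
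$\psi$ with comoving wavenumber $k$ obeys the standard equation \cite{HN}
\begin{equation}
\label{wave}
\psi''+2\mathcal{H}\psi'+k^2\psi=0\, ,\qquad
\mathcal{H}=\frac{\tilde a'}{\tilde a}\, ,\qquad \tilde a=a\sqrt B\, ,
\end{equation}
which we use in place of the form displayed in Ref.~\cite{NOO}. Geometric
optics gives an amplitude proportional to $1/\tilde a$. For an axion this
needs justification, since $B$ may oscillate at a frequency comparable to that
of the wave. We shall show that the no-ghost conditions alone control the
error.

Let $y=1/\tilde a$. Direct differentiation and Eq.~(\ref{master}) give
\begin{equation}
\label{convex}
y''=\frac{a}{2B^{3/2}}\left(\mu+K+\frac{3\dot B^2}{2B}\right)\geq0\, .
\end{equation}
Thus the Einstein frame Hubble rate $\tilde H=-y'=\mathcal{H}/\tilde a$ does
not increase. We assume $\alpha_0>-2$, so that
$\tilde H_0=H_0(1+\alpha_0/2)>0$. Between the emission time $\eta_s$ and
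$\eta_0$ we then have $\tilde a\leq1$ and $0<\mathcal{H}\leq\tilde H_s$.
Moreover, $\mathcal{H}'=\mathcal{H}^2+\tilde a\tilde H'$ implies
$|\mathcal{H}'|\leq2\mathcal{H}^2-\mathcal{H}'$. Since
$\int\mathcal{H}^2d\eta=\int\tilde H\,d\tilde a\leq\tilde H_s(1-\tilde a_s)$,
we find
\begin{equation}
\label{TV}
\mathcal{H}_s+\mathcal{H}_0+\int_{\eta_s}^{\eta_0}|\mathcal{H}'|\,d\eta
\leq2\tilde H_s\, .
\end{equation}
The total variation of the friction is therefore bounded, regardless of the
number of oscillations of the axion.

For a non-zero solution of Eq.~(\ref{wave}), we define the amplitude
$\mathcal{A}=(|\psi|^2+|\psi'|^2/k^2)^{1/2}$ and the quantities
\begin{equation}
E=k^2\tilde a^2\mathcal{A}^2\, ,\qquad
P=\tilde a^2\,\mathrm{Re}(\bar\psi\psi')\, ,\qquad J=E+2\mathcal{H}P\, .
\end{equation}
The wave equation gives $P'=\tilde a^2(|\psi'|^2-k^2|\psi|^2)$ and
$E'=-2\mathcal{H}P'$, so $J'=2\mathcal{H}'P$. Since $2|P|\leq E/k$, for
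$k>\tilde H_s$ we have $J\geq E(1-\tilde H_s/k)>0$ and
\begin{equation}
\left|\frac{J'}{J}\right|\leq\frac{|\mathcal{H}'|}{k-\tilde H_s}\, ,\qquad
\left|\ln\frac JE\right|\leq\frac{\mathcal{H}}{k-\tilde H_s}\, .
\end{equation}
We integrate the first inequality and apply the second at both endpoints.
Eq.~(\ref{TV}) then gives $|\ln(E_0/E_s)|\leq2\tilde H_s/(k-\tilde H_s)$, that
is,
\begin{equation}
\label{noresonance}
\left|\ln\frac{\mathcal{A}_0}{a_s\sqrt{B_s}\,\mathcal{A}_s}\right|
\leq\frac{\tilde H_s}{k-\tilde H_s}\, .
\end{equation}
It remains to bound $\tilde H_s$ by the history. For any $t_1\in(t_*,t_s)$,
the convexity of $y$ and the lower limit in Eq.~(\ref{band}) give
\begin{equation}
\label{Hs}
\tilde H_s\leq\frac{y(\eta_1)-y(\eta_s)}{\eta_s-\eta_1}
<\frac{1}{a(t_1)\sqrt{b(t_1)}\,(\eta_s-\eta_1)}\, .
\end{equation}
The error of geometric optics is thus $\mathcal{O}(1/k)$, with one constant
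for all the ghost-free realizations of the history. In particular, the
homogeneous axion cannot appreciably amplify short waves by parametric
resonance. In contrast with Ref.~\cite{Cai}, no expansion in the amplitude of
the field is needed.

In general relativity the propagation factor is $a_s$. The ratio of the
gravitational wave and electromagnetic luminosity distances, defined by this
factor, is therefore $\Xi=B_s^{-1/2}$ \cite{Belgacem}. We conclude as follows.

\emph{For a given history and $-2<\alpha_0<\alpha_c$, every ghost-free
realization satisfies}
\begin{equation}
\label{siren}
\frac{1}{\sqrt{b(z)+(\alpha_c-\alpha_0)v(z)}}\leq\Xi(z)<\frac{1}{\sqrt{b(z)}}\, ,
\qquad 0<z<z_*\, .
\end{equation}
\emph{At each redshift, every value strictly between the two limits occurs for
a canonical axion. The correction at finite frequency is bounded by
Eqs.~(\ref{noresonance}) and (\ref{Hs}).}

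\section{Late-time Phenomenology: Constraints from the Matter and Radiation
Eras}

In this section we estimate $u$ and $v$ analytically. We consider histories
with $0\leq\epsilon\leq2$, for which Eq.~(\ref{A}) holds. From Eq.~(\ref{LN}),
with $z=1/a-1$, we have
\begin{equation}
L\left(a^4-\frac{a_*^5}{a}\right)
=(2-\epsilon)H^2\left(6a^4-\frac{a_*^5}{a}\right)\geq0\, ,\qquad
Lz=H^2\left(\frac{2-\epsilon}{a}+2\epsilon\right)\geq0\, .
\end{equation}
The first function vanishes at $t_*$, so Eqs.~(\ref{green}) and (\ref{slope})
give
\begin{equation}
\label{ubound}
u\geq\frac{a^4-a_*^5/a}{1-a_*^5}\, ,\qquad
\frac{\dot u_0}{H_0}\leq\frac{4+a_*^5}{1-a_*^5}\, .
\end{equation}
For $Y=z$ we have $Y_0=0$ and $\dot Y_0=-H_0$. By eliminating $Y_*$ between
the same two equations and using Eq.~(\ref{Gbound}), we obtain
\begin{equation}
\label{vbound}
z-v=\int_{t_*}^{t_0}\left[\frac{v(t)u(s)}{H_0}-\mathcal{G}(t,s)\right]
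\frac{Lz}{a}\,ds\geq0\, .
\end{equation}

As a first example, we take the $\Lambda$CDM history, with
$\rho=\rho_m+\rho_r$ and constant $\rho_\DE=\rho_\Lambda$. Then $D=0$ and
$\alpha_c=1/v_*$. Eq.~(\ref{green}) with $Y=1$ gives $b=1-v/v_*$, so the
optimal limits are
\begin{equation}
\label{lcdmsharp}
1-\frac{v}{v_*}<B\leq1-\alpha_0v\, .
\end{equation}
To estimate $v/v_*$, we use $\dot H=-\kappa^2(\rho_m/2+2\rho_r/3)$ and
$\ddot H+3H\dot H=2\kappa^2H\rho_r/3$, which give
\begin{equation}
L\sqrt H=\frac{2H(\ddot H+3H\dot H)-\dot H^2}{4H^{3/2}}
=-\frac{\kappa^4\left(9\rho_m^2+8\rho_m\rho_r-16\rho_r\rho_\Lambda\right)}
{144H^{3/2}}\, .
\end{equation}
This is non-positive for all $a\leq1$ if the present density parameters obey
$9\Omega_m^2\geq16\Omega_r\Omega_\Lambda$, which is amply true in our
Universe. Eq.~(\ref{green}) with $Y=\sqrt H$ then yields
$v/v_*\leq\sqrt{H/H_*}$. Likewise, Eq.~(\ref{slope}) yields
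$1/v_*\leq(\dot u_0/H_0+\epsilon_0/2)\sqrt{H_0/H_*}$. Together with
Eqs.~(\ref{ubound}) and (\ref{vbound}), these give, for $a_*\leq1/2$,
\begin{equation}
\label{lcdm}
\alpha_0<6\sqrt{\frac{H_0}{H_*}}\, ,\qquad
1-\sqrt{\frac{H(z)}{H_*}}<B(z)\leq1+\max\{0,-\alpha_0\}\,z\, .
\end{equation}
If the realization extends to $a\to0$, it follows that $\alpha_0\leq0$ and
$1\leq B\leq1+|\alpha_0|z$. For $\alpha_0=0$ we get $B\equiv1$, and then
$\dot\phi\equiv0$ by Eq.~(\ref{master}). Thus a coupling $1/B$ that increases
with redshift is excluded, as well as the decreasing one excluded in
Ref.~\cite{NPP}.

Let us insert $\Omega_m=0.3$ and $\Omega_r=9\times10^{-5}$, so that $H<3H_0$
for $z\leq2$. For $1+z_*=1100$ we have $H_*\simeq2.3\times10^4H_0$, and for
$1+z_*=10^8$ we have $H_*\simeq9.5\times10^{13}H_0$. For sources at $z\leq2$
this gives
\begin{equation}
\Xi<1.006\quad(1+z_*=1100)\, ,\qquad \Xi<1+10^{-7}\quad(1+z_*=10^8)\, .
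\end{equation}
If in addition $|\alpha_0|\leq10^{-3}$, then $\Xi>0.999$. This value of
$|\alpha_0|$ is of the order of the lunar ranging limit \cite{LLR}, when the
local Newton constant follows $1/B$. For comparison, the siren constraint on
the asymptotic ratio quoted in Ref.~\cite{LagosWolf}, which assumes a
$\Lambda$CDM background, is $\Xi_0=1.0^{+0.3}_{-0.2}$.

The correction at finite frequency is negligible here. Since $a^2H$ does not
decrease, the choice $a(t_1)=a_s/2$ gives $\eta_s-\eta_1\geq1/(2a_sH_s)$, and
Eq.~(\ref{Hs}) becomes $\tilde H_s<4H_s/\sqrt{b(t_1)}$. For $z\leq2$ and
frequencies above $1\,\mathrm{nHz}$, the right hand side of
Eq.~(\ref{noresonance}) is below $10^{-8}$.

These numbers assume that the dark matter is included in $\rho$. If the axion
itself plays this role, as in Ref.~\cite{OO}, the same expansion has
$D=\kappa^2\rho_\mathrm{cdm}$, where $\rho_\mathrm{cdm}$ is the density to be
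mimicked. The limits (\ref{siren}) are then wider, and the sum rule reads
\begin{equation}
\frac{3}{\rho_c}\int_{N_*}^{0}W\left(\omega\dot\phi^2-\rho_\mathrm{cdm}\right)dN
=-\alpha_0-\frac{B_*-1}{v_*}\, .
\end{equation}
When the right hand side is small, the kinetic term of the axion must supply
the dark matter density on average. No choice of $F$, $G$ and $h$ can replace
it.

As a second example, we take dust, radiation and phantom dark energy with a
constant equation of state $-1/\Omega_\DE\leq w<-1$, realized for all $a>0$.
Again $0\leq\epsilon\leq2$, so $H\leq H_0/a^2$, and Eq.~(\ref{ubound}) gives
$W\geq(a^5-a_*^5)/(1-a_*^5)$. With $n=3|1+w|$ we find
\begin{equation}
\label{phantom1}
\alpha_c=\frac{1}{v_*}-\frac{1}{\rho_c}\int_{t_*}^{t_0} W\dot\rho_\DE\,dt
\leq\frac{1}{v_*}-n\,\Omega_\DE\int_{a_*}^1\frac{a^5-a_*^5}{1-a_*^5}\,a^{n-1}da\, .
\end{equation}
Let us check that $v_*\to\infty$ as $a_*\to0$. The function $v$ does not
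depend on $t_*$, and $d(\dot v/a)/dt=-2\dot Hv/a\geq0$, so $v$ grows towards
the past. Fix $t_1<t_0$ such that $\epsilon\geq1$ for $t\leq t_1$. When
$2a(t)\leq a(t_1)$, we integrate the last equation from $a(t)$ to $2a(t)$,
over which $H$ falls by at least one half. This gives $-dv/dN\geq v(t_1)/2$,
and the claim follows. The limit of Eq.~(\ref{phantom1}) is therefore
\begin{equation}
\label{phantom}
\alpha_0\leq-\frac{3\Omega_\DE|1+w|}{5+3|1+w|}\, .
\end{equation}
For $\Omega_\DE=0.7$ and $|\alpha_0|\leq10^{-3}$, this requires $w>-1.0024$.
A limit of this kind was known for scaling solutions with power-law potentials
\cite{Gannouji}. The local conditions of Refs.~\cite{NP,AP} cannot give it,
because they can always be met by adjusting $\ddot B_0$. On the other hand, a
phantom phase followed by a phase with $w>-1$ is compatible with
$\alpha_0=0$ whenever $\dot H\leq0$ and
$\langle\rho_\DE\rangle\geq\rho_\DE(t_0)$.

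\section{Extensions: General Scalar-Tensor and Horndeski Theories}

When $f_{RR}\equiv0$, the absence of ghosts requires only $B>0$ and
$\kappa^2\omega+3B_\phi^2/(2B)>0$ \cite{EFP}. Eq.~(\ref{convex}) then gives
\begin{equation}
\label{nonlinear}
y''\geq q\,y^3\, ,\qquad q=\frac12a^4\mu\, .
\end{equation}
This inequality states that the scalar sector obeys the null energy condition
in the Einstein frame. It therefore holds for any number of scalars with a
positive kinetic matrix and a universal conformal coupling to matter. The
estimate (\ref{noresonance}) also remains valid, since it used only
$y''\geq0$, and we have $\Xi=ay$.

We shall use the following comparison. Suppose that $y_1''\geq qy_1^3$ and
$y_2''\leq qy_2^3$, with $y_1=y_2$ and $y_1'\leq y_2'$ at $\eta_0$. The
difference $d=y_1-y_2$ obeys $d''\geq cd$, with
$c=q(y_1^2+y_1y_2+y_2^2)\geq0$. Hence
$d(\eta)\geq\int_\eta^{\eta_0}(s-\eta)c(s)d(s)\,ds$, and iteration gives
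$y_1\geq y_2$ for $\eta\leq\eta_0$.

For $\alpha_0>-2$, let $Y$ solve $Y''=qY^3$ with $Y_0=1$ and
$Y_0'=-H_0(1+\alpha_0/2)$. Every realization has $y\geq Y\geq1$, so $Y$ must
stay finite on $[\eta_*,\eta_0]$. Conversely, if it does, then so does the
solution of $y''=qy^3+\delta$ with the same data, for small $\delta>0$. We put
$B=(ay)^{-2}$, $F=G=R$, $\phi=t$, $h=B-1$ and $\kappa^2\omega=-LB-\mu$, and we
take $V$ from Eq.~(\ref{friedmann}). By Eq.~(\ref{convex}), this realization
has $\kappa^2\omega+3B_\phi^2/(2B)>0$. The finiteness of $Y$ is thus the exact
criterion in the wider class.

Now consider a history with dust and radiation, so that $q$ is positive and
non-decreasing. Let it extend to $a=0$ at $\eta=0$, and let
$\dot\rho_\DE\geq0$, which covers a cosmological constant and any phantom dark
energy. The function $\bar y=1/a$ obeys
$\bar y''=q\bar y^3+aD/2\leq q\bar y^3$. Suppose that the history is realized
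on $[\eta_*,\eta_0]$, with $\eta_*>0$, and put $Z(\eta)=\bar y(\eta-\eta_*)$.
Then $Z''\leq q(\eta-\eta_*)Z^3\leq q(\eta)Z^3$. The difference $y-Z$ is
negative at $\eta_0$ and tends to $-\infty$ at $\eta_*$. At a positive maximum
it would have $(y-Z)''\geq q(y^3-Z^3)>0$, which is impossible. This barrier
argument, of the type introduced by Keller and Osserman \cite{KO}, gives
\begin{equation}
\Xi(\eta)\leq\frac{a(\eta)}{a(\eta-\eta_*)}\, .
\end{equation}
If the realization extends to $\eta_*\to0$, we obtain $y\leq\bar y$, and hence
$\alpha_0\leq0$. For $\alpha_0=0$ the comparison above also gives
$y\geq\bar y$. Then $y=\bar y$, which forces $D=0$. We have shown the
following.

\emph{In any ghost-free conformally coupled scalar-tensor theory that realizes
such a history back to $a=0$, one has $\Xi\leq1$ at all redshifts and
$\alpha_0\leq0$. If $\alpha_0=0$, the Planck mass and the dark energy density
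are both constant.}

Finally, let us consider Horndeski theories with luminal gravitational waves.
Here the braiding $\alpha_B$ is independent of the running
$\alpha_M=\dot B/(HB)$, while in the single-field theories above
$\alpha_B=-\alpha_M$. Bellini and Sawicki \cite{BS} showed that, in the
absence of ghosts, the squared sound speed of the scalar is positive if and
only if
\begin{equation}
(2-\alpha_B)\left(\dot H-\frac12\alpha_BH^2-\alpha_MH^2\right)
-H\dot\alpha_B+\frac{\mu}{B}<0\, .
\end{equation}
We assume $\mu>0$ and use $r=H(1-\alpha_B/2)/(aB)$, which is essentially the
inverse of the variable used in the no-go theorems for non-singular
cosmologies \cite{LMR,Kobayashi}. The condition becomes the first of the
inequalities
\begin{equation}
\label{riccati}
-\dot r>aBr^2+\frac{\mu}{2aB^2}\geq\frac32\left(a\mu r^4\right)^{1/3} .
\end{equation}
The second is the inequality of arithmetic and geometric means for the three
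terms $aBr^2/2$, $aBr^2/2$ and $\mu/(2aB^2)$, and it eliminates the Planck
mass. If $r_0>0$, then $r>0$ throughout, and
$d(r^{-1/3})/dt>(a\mu)^{1/3}/2$. Integration gives
\begin{equation}
\label{braiding}
\alpha_B(t_0)>2-\frac{16}{H_0I^3}\, ,\qquad
I=\int_{t_*}^{t_0}(a\mu)^{1/3}\,dt\, ,
\end{equation}
which holds trivially if $r_0\leq0$.

The bound (\ref{braiding}) is optimal among all functions $B>0$ and
$\alpha_B$ with $B_0=1$ that obey the stability condition. To see this, for
$t\leq t_0-\delta/H_0$ we take
\begin{equation}
r^{-1/3}=\delta\,I+\frac{1+\delta}{2}\int_{t_*}^t(a\mu)^{1/3}\,ds\, ,\qquad
B^3=\frac{\mu}{a^2r^2}\, ,
\end{equation}
so that $-\dot r=(1+\delta)[aBr^2+\mu/(2aB^2)]$. On the remaining interval we
interpolate $B$ smoothly to $1$, between fixed positive bounds, and we
continue $r$ by the same equation. This changes $r$ by $\mathcal{O}(\delta)$,
so $r_0\to8/I^3$ as $\delta\to0$. As an example, for dust and a cosmological
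constant, with $a_*\to0$, we have
\begin{equation}
H_0I^3=3\Omega_m\left[\int_0^1\frac{a^{-1/6}\,da}
{\sqrt{\Omega_m+\Omega_\Lambda a^3}}\right]^3
=3\Omega_m\left[\frac65\,{}_2F_1\!\left(\frac12,1;\frac{23}{18};
\Omega_\Lambda\right)\right]^3 .
\end{equation}
This is approximately $6.0$ for $\Omega_m=0.3$, so $\alpha_B(t_0)>-0.7$ for
every evolution of the Planck mass.

\section{Conclusions}

We have solved the reconstruction problem of scalar-$F(R)$ gravity under the
no-ghost conditions. The realizable histories are exactly those that satisfy
Eq.~(\ref{A}) and $\alpha_0<\alpha_c$, and a canonical axion suffices for all
of them. The sum rule (\ref{sumrule}) gives the optimal range (\ref{siren}) of
the gravitational wave distance, and Eq.~(\ref{noresonance}) shows that
oscillations of the homogeneous axion cannot evade it. If the dark energy
density has never decreased since the initial singularity, extra dissipation
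of the waves is impossible in every ghost-free conformally coupled theory. In
luminal Horndeski gravity, stability gives the optimal bound (\ref{braiding}).

These results have a definite scope. The constructed solutions are exact and
ghost-free, but we have not shown that they are attractors, and the
reconstructed potential need not be periodic or quadratic. Such requirements
can only narrow the ranges found here. The ratio $\Xi$ describes propagation
on the homogeneous background. Screening may change its relation to the
observed signal \cite{Dalang}, and also the relation of $\alpha_0$ to local
measurements. The numbers quoted come from closed formulas for exactly
specified histories, and we have made no fit to data. A natural next step is
to evaluate $\alpha_c$, $b$ and $v$ on measured expansion histories, which
would test the whole class (\ref{action}) without parametrizing its free
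functions.

\end{document}
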